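\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage[colorlinks]{hyperref}

\def\Zset{\mathbb{Z}}
\def\Rset{\mathbb{R}}
\def\rme{\mathrm{e}}
\def\rmd{\mathrm{d}}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\qr{\mathbb Q}
\def\prx{\mathbb P^{(x)}}
\def\espx{\mathbb E^{(x)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Extremally independent Markov chains at large lags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider Markov chains with an asymptotically homogeneous kernel, conditioned on an extreme
  value of order $x$ at time zero. Kulik and Soulier showed that a fixed number of suitably scaled
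  future observations converge to an exponential autoregressive tail chain. We extend this theorem
  to lags which grow with $x$. For a conditional scaling exponent $\kappa\in(0,1)$ and under an
  optimal integral condition, the approximation is uniform as long as the scaling functions remain
  large, that is for about $\log\log x/\log(1/\kappa)$ steps. To go beyond this point, we give
  necessary and sufficient conditions for the whole future of the chain, apart from its first
  steps, to be close in total variation to a chain which comes down from infinity. We deduce a
  cutoff profile and the asymptotic distribution of the duration of an extreme episode, which
  oscillates with the threshold.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $\{X_t,t\geq0\}$ be a Markov chain on $[0,\infty)$ with transition kernel $\Pi$. The kernel is
called asymptotically homogeneous if there exist a function $b$, regularly varying with index
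$\kappa\geq0$, and a distribution $G$ such that, as $x\to\infty$,
\begin{align}
  \label{eq:kernel}
  \Pi(x,b(x)\,\cdot) \Rightarrow G \; ,
\end{align}
where $\Rightarrow$ denotes weak convergence. Let $b_t$ be the $t$-th iterate of $b$, with
$b_0(x)=x$. Suppose that $X_0$ has a regularly varying tail, that $b(x)\to\infty$ and that
$G(\{0\})=0$. Kulik and Soulier \cite[Theorem~3.1]{KS} proved that, for each fixed $h$, the
distribution of $(X_0/x,X_1/b_1(x),\dots,X_h/b_h(x))$ given $X_0>x$ converges to that of
$(Y_0,\dots,Y_h)$, where
\begin{align}
  \label{eq:tailchain}
  Y_t = Y_{t-1}^\kappa W_t \; , \quad t\geq1 \; ,
\end{align}
and the $W_t$ are i.i.d.\ with distribution $G$, independent of the Pareto variable $Y_0$. The process
$\{Y_t\}$ is the tail chain. For $b(x)=x$ it is the multiplicative random walk of
\cite{smith,perfekt,RZ,JS}, and $\kappa<1$ corresponds to extremal independence. The theorem of
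\cite{KS} was extended in \cite{PSTB} to location and scale normings, including those of \cite{HT},
then in \cite{PCT} to chains of higher order and in \cite{CP} to decomposable graphical models.

In these limit theorems, the lag is fixed before the threshold tends to infinity. Every observation
which they describe is therefore still very large. If $0<\kappa<1$, it takes about
\begin{align}
  \label{eq:loglog}
  \frac{\log\log x}{\log(1/\kappa)}
\end{align}
iterations for $b_t(x)$ to reach a moderate level, so that fixed lags cover a vanishing fraction of
an extreme episode. They tell neither how long the episode lasts nor how it ends. One can let
$t\to\infty$ in the tail chain, as is done in \cite{PCT} to discuss the return to non extreme states.
However, the two limits cannot in general be taken together. We will see that the hypotheses of
\cite{KS} do not guarantee the approximation at any prescribed lag $h(x)\to\infty$, however slowly it
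grows.

The purpose of this paper is to describe the conditional distribution of the chain at all lags. There
are two regimes. As long as $b_t(x)$ is large, the tail chain remains valid, uniformly in $t$, under an
integral condition on the kernel which is only slightly stronger than $G(\{0\})=0$. When $b_t(x)$ is
no longer large, the behavior of $\Pi$ on bounded sets matters and a new limit is needed. We construct
probability measures $\mu_v$, $v>1$, such that $\mu_v\Pi=\mu_{b(v)}$ and, whenever $m(x)\to\infty$,
\begin{align}
  \label{eq:intro-tv}
  \lim_{x\to\infty} \ \sup_{t\geq m(x)} \big\| \pr(X_t\in\cdot\mid X_0>x) - \mu_{b_t(x)} \big\| = 0 \; .
\end{align}
Here and below, $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$ is the total variation distance. No stationarity,
monotonicity or irreducibility is required, and the kernel is arbitrary on bounded sets.

The closest precedent for the second regime lies outside extreme value theory. Janson, Lavault and
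Louchard \cite{JLL} obtained oscillating limits for the absorption time of non increasing,
stochastically monotone chains on the integers which shrink by a roughly constant factor at each step.
Cutoff for linear models is studied in \cite{GO,BHIV}. These results rely on monotonicity or
linearity, neither of which is available under~\eqref{eq:kernel}.

In Section~\ref{sec:horizon} we state the assumptions and our extension of \cite[Theorem~3.1]{KS} to
unbounded lags. In Section~\ref{sec:return} we give the total variation approximation and apply it to
the loss of memory of the chain and to the duration of an extreme episode. Section~\ref{sec:examples}
contains examples; they show that the integral condition is optimal and that the results also apply
to extremally independent models of \cite{PSTB}. The two theorems are proved in
Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and Section~\ref{sec:concluding} lists some open
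questions.

\section{The tail chain over unbounded horizons}
\label{sec:horizon}
We write $\pr_x$ for the distribution of the chain started from $X_0=x$, and we use the conventions
$\log0=-\infty$ and $0^0=1$.

\begin{hypothesis}
  \label{hypo:kernel}
  The convergence~\eqref{eq:kernel} holds on $[0,\infty)$, where $b:(0,\infty)\to(0,\infty)$ is
  regularly varying with index $\kappa\geq0$ and tends to infinity, and $G$ is a probability measure
  which is not a point mass and satisfies $G(\{0\})=0$.
\end{hypothesis}

\begin{hypothesis}
  \label{hypo:initial}
  For each large $x$, $\{X_t\}$ is a Markov chain with kernel $\Pi$ under a probability $\prx$. As
  $x\to\infty$, the distribution of $X_0/x$ under $\prx$ converges weakly to that of a random variable
  $Y_0$ with values in $(0,\infty)$.
\end{hypothesis}

These assumptions compare with those of \cite{KS} as follows.
\begin{itemize}
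\item Assumption~\ref{hypo:kernel} is their condition on the kernel. The requirement $b(x)\to\infty$ is
  automatic if $\kappa>0$, which is the case covered by their proof. It cannot be omitted if
  $\kappa=0$, since for $b\equiv1$ the distribution of $X_2$ depends on the kernel at moderate states.
\item Assumption~\ref{hypo:initial} holds for $\prx=\pr(\cdot\mid X_0>x)$ if the tail of $X_0$ is
  regularly varying, and then $Y_0$ is Pareto. It holds with $Y_0=1$ if this tail is rapidly varying,
  and also for $\prx=\pr_x$.
\end{itemize}
The tail chain is always defined by~\eqref{eq:tailchain}, with $\{W_t\}$ independent of $Y_0$.

\begin{definition}[Horizon]
  A horizon is a function $h$ with values in $\{0,1,2,\dots\}$ such that
  $\min_{0\leq t\leq h(x)}b_t(x)\to\infty$ as $x\to\infty$.
\end{definition}

Every constant is a horizon. Write $\tilde X_t=X_t/b_t(x)$. Given a horizon $h$, we consider two
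properties. The first one is tightness:
\begin{align}
  \label{eq:tight}
  \lim_{C\to\infty}\limsup_{x\to\infty}\max_{0\leq t\leq h(x)} \prx(|\log\tilde X_t|>C)=0 \; .
\end{align}
The second one is uniform approximation by the tail chain: for all $\ell\geq0$ and all bounded
continuous functions $f$ on $[0,\infty)^{\ell+1}$,
\begin{align}
  \label{eq:approx}
  \lim_{x\to\infty}\max_{0\leq t\leq h(x)}
  \left|\espx[f(\tilde X_t,\dots,\tilde X_{t+\ell})]-\esp[f(Y_t,\dots,Y_{t+\ell})]\right|=0 \; .
\end{align}
To check them from a single transition, we introduce the non increasing function
\begin{align*}
  H(z)=\sup_{x\geq\rme^z}\pr_x\left(\left|\log\frac{X_1}{b(x)}\right|>z\right) \; , \quad z>0 \; .
\end{align*}

\begin{theorem}
  \label{theo:uniform}
  Let Assumptions~\ref{hypo:kernel} and~\ref{hypo:initial} hold and let $h$ be a horizon.
  \begin{enumerate}[(i)]
  \item Property~\eqref{eq:tight} implies~\eqref{eq:approx}. Both hold if $h$ is bounded.
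  \item If $\limsup_{x\to\infty}h(x)=\infty$, then~\eqref{eq:tight} holds if and only
    if~\eqref{eq:approx} holds and
    \begin{align}
      \label{eq:logmoment}
      \text{either } \kappa=0 \; , \quad \text{or } \ 0<\kappa<1 \text{ and } \esp[\log^+|\log W_1|]<\infty \; .
    \end{align}
  \item If $\kappa<1$ and
    \begin{align}
      \label{eq:dini}
      \int_1^\infty \frac{H(z)}{z}\,\rmd z<\infty \; ,
    \end{align}
    then~\eqref{eq:tight} and~\eqref{eq:approx} hold for every horizon.
  \end{enumerate}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof1}. For constant $h$, part (i) is the convergence
obtained in \cite[Theorem~3.1]{KS}.

Given~\eqref{eq:kernel}, the hypothesis $G(\{0\})=0$ is equivalent to $H(z)\to0$ as $z\to\infty$.
Condition~\eqref{eq:dini} asks for a very slow rate in this convergence. By Markov's inequality, it
holds as soon as, for some $\eta>0$,
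\begin{align*}
  \limsup_{x\to\infty}\esp_x\left[\left(\log^+\left|\log\frac{X_1}{b(x)}\right|\right)^{1+\eta}\right]<\infty \; .
\end{align*}
No rate is needed in~\eqref{eq:kernel} itself. We show in Section~\ref{sec:switching} that no weaker
upper bound on $H$ is sufficient.

Condition~\eqref{eq:logmoment} is the classical condition for the almost sure convergence of
\begin{align*}
  Y_\infty=\prod_{j=0}^\infty W_{j+1}^{\kappa^j}
\end{align*}
in $(0,\infty)$; see \cite{vervaat}. Thus, if~\eqref{eq:tight} holds and $h(x)\to\infty$, then
$\{\tilde X_{h(x)+j},j\geq0\}$ converges to the \emph{stationary} solution of~\eqref{eq:tailchain},
whose marginal distribution is that of $Y_\infty$.

\section{The return to moderate values}
\label{sec:return}
In this section, $0<\kappa<1$. Only the asymptotic equivalence class of $b$ matters in
Assumption~\ref{hypo:kernel} and in~\eqref{eq:dini}, and we choose a convenient representative. Fix
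$0<\lambda_0<\kappa<\lambda<1$. By the representation theorem \cite[Theorem~1.3.1]{BGT}, we may assume
that $a(y)=\log b(\rme^y)$ is absolutely continuous for large $y$, with a density which tends to
$\kappa$. Replacing $a(y)$ by $ya(y_1)/y_1$ for $y\leq y_1$, with $y_1$ large, we obtain
\begin{align}
  \label{eq:lipschitz}
  a(0)=0 \; , \qquad \lambda_0(y-y')\leq a(y)-a(y')\leq\lambda(y-y') \; , \quad y'\leq y \; .
\end{align}
No change is needed if $b(x)=x^\kappa$. Now $b$ is an increasing homeomorphism of $(1,\infty)$ and
$b_t$ is defined for all $t\in\Zset$. For $v>1$, $b_t(v)$ decreases from $\infty$ to $1$ as $t$ runs
through $\Zset$. For $x\geq\rme$, define
\begin{align*}
  n(x)=\max\{n : b_n(x)\geq\rme\} \; , \qquad \theta(x)=b_{n(x)}(x)\in[\rme,b_{-1}(\rme)) \; .
\end{align*}
Since $a(y)/y\to\kappa$, the integer $n(x)$ is asymptotically equivalent to~\eqref{eq:loglog}. A
function $h$ is a horizon if and only if $n(x)-h(x)\to\infty$. It remains to describe the chain around
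time $n(x)$ and afterwards.

We need two properties of the kernel. Write $I(x,C)=[\rme^{-C}x,\rme^Cx]$.
\begin{definition}
  The kernel $\Pi$ is \emph{orbit tight} if for each $\epsilon>0$ there exist $C>0$ and $L>1$ such
  that $\Pi^t(x,I(b_t(x),C))\geq1-\epsilon$ whenever $t\geq0$ and $b_t(x)\geq L$. It has the
  \emph{overlap property} if there exist $r\geq1$ and $\delta>0$ such that
  \begin{align}
    \label{eq:overlap}
    \limsup_{x\to\infty}\sup_{x'\in I(x,\delta)}\|\Pi^r(x,\cdot)-\Pi^r(x',\cdot)\|<1 \; .
  \end{align}
\end{definition}

Both are easy to check in practice.
\begin{itemize}
\item Orbit tightness is a uniform version of~\eqref{eq:tight}, which it implies for $\prx=\pr_x$ and
  every horizon. It follows from~\eqref{eq:dini}. More precisely, Lemma~\ref{lem:tube} shows that
  under~\eqref{eq:dini}, for all $\epsilon,M>0$, there exist $C>0$ and $L>1$ such that
  \begin{align}
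    \label{eq:staylarge}
    \pr_x\Big(X_t\in I(b_t(x),C),\ \min_{0\leq s\leq t}X_s>M\Big)\geq1-\epsilon
    \quad\text{whenever } b_t(x)\geq L \; .
  \end{align}
\item The overlap property holds with $r=1$ if $G$ has a density and~\eqref{eq:kernel} holds in total
  variation. Indeed, the distance in~\eqref{eq:overlap} is then, up to $o(1)$, the distance between
  the distributions of $\log W_1$ and $\log W_1+w$ for some $|w|\leq\delta$, and translations are
  continuous in $L^1$.
\end{itemize}

If probability measures $\mu_v$, $v>1$, satisfy $\mu_v\Pi=\mu_{b(v)}$, we denote by $\qr_v$ the
distribution of the two-sided Markov chain $\{X_t,t\in\Zset\}$ with kernel $\Pi$ in which $X_t$ has
distribution $\mu_{b_t(v)}$. It exists by Kolmogorov's extension theorem, and $\qr_{b(v)}$ is the
distribution of $\{X_{t+1}\}$ under $\qr_v$.

\begin{theorem}
  \label{theo:tv}
  Let Assumption~\ref{hypo:kernel} hold with $0<\kappa<1$ and $b$ as in~\eqref{eq:lipschitz}. The
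  kernel $\Pi$ is orbit tight and has the overlap property if and only if there exist probability
  measures $\mu_v$, $v>1$, on $[0,\infty)$ such that
  \begin{enumerate}[(a)]
  \item $\mu_v\Pi=\mu_{b(v)}$ for all $v>1$;
  \item $\lim_{C\to\infty}\liminf_{v\to\infty}\mu_v(I(v,C))=1$;
  \item $\lim_{m\to\infty}\limsup_{x\to\infty}\sup_{x'\in I(x,C)}\|\Pi^m(x',\cdot)-\mu_{b_m(x)}\|=0$
    for all $C>0$.
  \end{enumerate}
  In that case, the measures $\mu_v$ are determined by (a) and (b), and
  \begin{align}
    \label{eq:def-mu}
    \lim_{n\to\infty}\|\Pi^n(b_{-n}(v),\cdot)-\mu_v\|=0 \; .
  \end{align}
  The map $v\mapsto\mu_v$ is continuous in total variation, $\mu_v(v\,\cdot)$ converges weakly to the
  distribution of $Y_\infty$ as $v\to\infty$, and the distributions $\qr_v$ are mutually singular.
  Finally, under Assumption~\ref{hypo:initial},
  \begin{align}
    \label{eq:path}
    \lim_{m\to\infty}\limsup_{x\to\infty}
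    \left\|\prx\big((X_t)_{t\geq m}\in\cdot\big)-\qr_x\big((X_t)_{t\geq m}\in\cdot\big)\right\|=0 \; .
  \end{align}
\end{theorem}

This theorem is proved in Section~\ref{sec:proof2}. The distance in~\eqref{eq:path} is non increasing
in $m$, so it tends to zero along any $m=m(x)\to\infty$; this contains~\eqref{eq:intro-tv}. Since
$\qr_x$ is $\qr_{\theta(x)}$ delayed by $n(x)$ steps, the long term effect of the extreme event is
summarized by the delay $n(x)$ and the phase $\theta(x)$. The overshoot $Y_0$ is forgotten, but the
phase is not.

\subsection{Loss of memory}
For an ergodic chain, the influence of the extreme event disappears in a window of bounded width
around $n(x)$. In other words there is a cutoff, and its profile is given by the measures $\mu_v$.

\begin{corollary}
  \label{coro:cutoff}
  Let Assumption~\ref{hypo:initial} and the equivalent conditions of Theorem~\ref{theo:tv} hold.
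  Assume that there is a probability measure $\pi$ such that $\|\Pi^t(x,\cdot)-\pi\|\to0$ as
  $t\to\infty$ for all $x\geq0$. Then $D(v)=\|\mu_v-\pi\|$ is continuous on $(1,\infty)$, $D(1+)=0$,
  $D(\infty)=1$ and
  \begin{align*}
    \lim_{x\to\infty}\sup_{t\geq0}\left|\,\|\prx(X_t\in\cdot)-\pi\|-D(b_t(x))\right|=0 \; .
  \end{align*}
\end{corollary}
\begin{proof}
  Continuity follows from Theorem~\ref{theo:tv}, and $D(\infty)=1$ follows from (b). The measure $\pi$
  is invariant, so $D(b_t(v))=\|\mu_v\Pi^t-\pi\|$ decreases to zero as $t\to\infty$. By Dini's theorem
  this convergence is uniform on $[\rme,b_{-1}(\rme)]$, whence $D(1+)=0$. In the last statement, the
  lags $t\geq m$ are controlled by~\eqref{eq:path}. For each fixed $t<m$ both terms tend to one,
  because $X_t\to\infty$ in probability and $b_t(x)\to\infty$.
\end{proof}

\subsection{Duration of an extreme episode}
Fix a level $M$ and let $\tau=\inf\{t:X_t\leq M\}$. The infimum is taken over $t\geq0$ under $\prx$
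and over $t\in\Zset$ under $\qr_v$. Let $\Lambda_v$ be the distribution of $\tau$ under $\qr_v$.

\begin{corollary}
  \label{coro:duration}
  Let Assumptions~\ref{hypo:kernel} and~\ref{hypo:initial} hold with $0<\kappa<1$, as well
  as~\eqref{eq:dini} and~\eqref{eq:overlap}. For all large enough $M$, $\Lambda_v$ is a probability
  measure on $\Zset$ which depends continuously on $v$, and
  \begin{align}
    \label{eq:duration}
    \lim_{x\to\infty}\|\prx(\tau-n(x)\in\cdot)-\Lambda_{\theta(x)}\|=0 \; .
  \end{align}
  In particular, $\tau-n(x)$ is bounded in probability. However, there is no real function $g$ such
  that $\tau-g(x)$ converges in distribution under $\prx$ as $x\to\infty$.
\end{corollary}
\begin{proof}
  Take $C$ and $L$ from the definition of orbit tightness with $\epsilon=1/2$, and let
  $M\geq\rme^Cb_{-1}(L)$. If $x\geq L$ and $t$ is the last index such that $b_t(x)\geq L$, then
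  $\pr_x(X_t\leq M)\geq1/2$. Hence $\pr_x(\tau<\infty)\geq1/2$ for all $x\geq0$. By the Markov
  property and L\'evy's zero-one law, $\pr_x(\tau<\infty)=1$ for all $x$, and thus
  $\qr_v(\tau<\infty)=1$.

  By~\eqref{eq:def-mu} applied at $b_{-j}(v)$, the distribution of $(X_{n-j},\dots,X_n)$ under
  $\pr_{b_{-n}(v)}$ converges in total variation to that of $(X_{-j},\dots,X_0)$ under $\qr_v$.
  Using~\eqref{eq:staylarge} and letting $n$ and then $j$ tend to infinity, we get
  $\lim_{v\to\infty}\qr_v(\tau\leq0)=0$. Since $\qr_v(\tau\leq t)=\qr_{b_t(v)}(\tau\leq0)$, this
  probability tends to zero as $t\to-\infty$, locally uniformly in $v$. So $\Lambda_v(\Zset)=1$, and
  continuity follows from the bound
  \begin{align*}
    \|\Lambda_v-\Lambda_{v'}\|\leq\qr_v(\tau\leq t)+\qr_{v'}(\tau\leq t)+\|\mu_{b_t(v)}-\mu_{b_t(v')}\| \; .
  \end{align*}
  For fixed $m$, both $\prx(\tau\leq m)$ and $\qr_x(\tau\leq m)$ tend to zero. Therefore
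  \eqref{eq:path} yields $\|\prx(\tau\in\cdot)-\Lambda_x\|\to0$, which is~\eqref{eq:duration} after a
  shift by $n(x)$.

  Suppose that $\tau-g(x)$ has a limiting distribution. Along $x=b_{-n}(v)$, the distribution of
  $\tau-n$ converges to $\Lambda_v$. Hence $n-g(b_{-n}(v))$ is bounded and the limit is a translate of
  $\Lambda_v$. Consequently every $\Lambda_v$ is an integer translate of $\Lambda_\rme$. The integer
  translates of a probability measure on $\Zset$ are distinct and form a discrete set, so the
  continuous map $v\mapsto\Lambda_v$ is constant. This is impossible, since $\Lambda_{b(v)}$ is
  $\Lambda_v$ translated by $-1$.
\end{proof}

This corollary is an analogue of the main theorem of \cite{JLL}, for chains which need be neither non
increasing nor stochastically monotone.

\section{Examples}
\label{sec:examples}
\subsection{Switching exponential AR(1)}
\label{sec:switching}
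This model is taken from \cite[Section~3.2]{KS}. Let $\phi\in(0,1)$, let $\{R_t\}$ be i.i.d.\
positive non degenerate random variables, and let $k:[0,\infty)\to[0,1]$ be non increasing with
$k(\infty)=0$. Given the past and the sequence $\{R_t\}$, set
\begin{align*}
  X_{t+1}=\begin{cases} R_{t+1}X_t^\phi & \text{with probability } 1-k(X_t) \; , \\
    R_{t+1} & \text{with probability } k(X_t) \; . \end{cases}
\end{align*}
We call the second case a switch. Assumption~\ref{hypo:kernel} holds with $b(x)=x^\phi$ and $G$ the
distribution of $R_1$. The function $k$ has no effect on the limit at fixed lags, but it is decisive
at large lags.

\begin{proposition}
  \label{prop:switching}
  For this model, orbit tightness and Condition~\eqref{eq:dini} are both equivalent to
  \begin{align}
    \label{eq:switching}
    \esp[\log^+|\log R_1|]<\infty \quad\text{and}\quad \int_\rme^\infty\frac{k(x)}{x\log x}\,\rmd x<\infty \; .
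  \end{align}
\end{proposition}
\begin{proof}
  Since $H(z)\leq\pr(|\log R_1|>z)+k(\rme^z)$, \eqref{eq:switching} implies~\eqref{eq:dini}, which
  implies orbit tightness. Conversely, assume orbit tightness. The moment condition follows from
  Theorem~\ref{theo:uniform}(ii). Extend $\{R_t\}$ to $t\in\Zset$ and put
  $S=\sum_{j\geq0}\phi^j|\log R_{n-j}|$. This variable is finite and its distribution does not depend
  on $n$. Take $C$ and $L$ corresponding to $\epsilon=1/4$, and $v\geq L$ such that
  $\pr(S\geq\log v-C)\leq1/4$. Start the chain from $v^{\phi^{-n}}$. The event
  $\{X_n\in I(v,C),\,S<\log v-C\}$ has probability at least $1/2$. On this event there is no switch up
  to time $n$, because a switch would force $\log X_n\leq S$.

  If $S\leq\log v$, the path without switches satisfies
  $\log X_{n-j}\leq\phi^{-j}(\log v+S)\leq2\phi^{-j}\log v$ for $0\leq j\leq n$. Conditioning on
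  $\{R_t\}$, we obtain
  \begin{align*}
    \frac12\leq\prod_{j=1}^n\left\{1-k\big(v^{2\phi^{-j}}\big)\right\} \; , \quad n\geq1 \; .
  \end{align*}
  Thus $\sum_jk(v^{2\phi^{-j}})<\infty$. As $k$ is monotone, the integral in~\eqref{eq:switching} is
  finite.
\end{proof}

Taking $R_1$ with values in $[1/2,2]$ has two consequences.
\begin{itemize}
\item \emph{Condition~\eqref{eq:dini} is optimal.} Let $H_0\leq1$ be any function which decreases to
  zero and satisfies $\int_1^\infty H_0(z)z^{-1}\rmd z=\infty$. With $k(x)=H_0(1\vee\log x)$, we have
  $H\leq H_0$ on $[1,\infty)$ and the kernel is not orbit tight. So there exist $\epsilon>0$ and pairs
  $(x_j,t_j)$, with $x_j$ increasing and $b_{t_j}(x_j)\geq j$, such that
  $\Pi^{t_j}(x_j,I(b_{t_j}(x_j),j))<1-\epsilon$. Set $h(x_j)=t_j$ and $h=0$ elsewhere. For this horizon
  and $\prx=\pr_x$, \eqref{eq:tight} fails, and so does~\eqref{eq:approx} by
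  Theorem~\ref{theo:uniform}.
\item \emph{Assumptions~\ref{hypo:kernel} and~\ref{hypo:initial} alone guarantee no prescribed growing
  horizon.} Given a horizon $h(x)\to\infty$, take $k(u)=\sup_{x\geq\sqrt u}(1\vee h(x))^{-1/2}$. With
  $\prx$-probability tending to one, the chain never exceeds $x^2$. The probability of no switch up to
  time $h(x)$ is therefore at most $(1-h(x)^{-1/2})^{h(x)}+o(1)$, which tends to zero. After a switch,
  the chain stays below $2^{1/(1-\phi)}$. Hence $\tilde X_{h(x)}\to0$ in probability
  and~\eqref{eq:approx} fails.
\end{itemize}

\subsection{Location and scale normings}
Let $\{Z_t\}$ be a Markov chain on $[0,\infty)$ with $Z_0$ standard exponential. Assume that, for some
$p\in(0,1)$ and $\beta\in[0,1)$, the distribution of
\begin{align}
  \label{eq:ht}
  (Z_1-pu)/u^\beta \quad\text{given } Z_0=u
\end{align}
converges weakly as $u\to\infty$ to that of a non degenerate real random variable $E$. This is the
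norming of \cite{HT}; the tail chain at fixed lags is given in \cite[Example~2(ii)]{PSTB}. Assume also
that some absolute moment of positive order of~\eqref{eq:ht} stays bounded as $u\to\infty$.

Put $\psi(u)=u^{1-\beta}/(1-\beta)$ and $X_t=\rme^{\psi(Z_t)}$. As $w\to\infty$,
$\psi(w+w^\beta s)-\psi(w)\to s$ locally uniformly in $s$. Hence Assumption~\ref{hypo:kernel} holds
with $b(x)=x^\kappa$, $\kappa=p^{1-\beta}$ and $\log W_1=p^{-\beta}E$. Assumption~\ref{hypo:initial}
holds for the conditioning on $Z_0>u$, with $x=\rme^{\psi(u)}$. By concavity,
\begin{align*}
  |\psi(Z_1)-\psi(pu)|\leq\frac{\psi(pu)}{pu}|Z_1-pu|=\frac{|Z_1-pu|}{(1-\beta)p^\beta u^\beta} \; ,
\end{align*}
so $H$ decays at least polynomially and~\eqref{eq:dini} holds. Theorem~\ref{theo:uniform} thus applies
to all lags $t=t(u)$ such that $p^tu\to\infty$. If moreover $t\to\infty$, then, given $Z_0>u$,
\begin{align*}
  \frac{Z_t-p^tu}{(p^tu)^\beta}\Rightarrow p^{-\beta}\sum_{j=0}^\infty p^{j(1-\beta)}E_j \; ,
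\end{align*}
where the $E_j$ are independent copies of $E$.

\subsection{The inverted logistic chain}
Let $\gamma\in(0,1)$. The stationary chain with standard exponential margin $\pi$ and inverted
logistic copula, considered in \cite[Section~3]{PSTB}, has the kernel
\begin{align*}
  \Pi(x,(y,\infty))=\{1+(y/x)^{1/\gamma}\}^{\gamma-1}\exp\{x-(x^{1/\gamma}+y^{1/\gamma})^\gamma\} \; , \quad x>0 \; .
\end{align*}
We set $\Pi(0,\cdot)=\pi$. With $b(x)=x^{1-\gamma}$ and $s=w^{1/\gamma}$,
\begin{align*}
  \pr_x(X_1>b(x)w)=(1+s/x)^{\gamma-1}\exp\{-x[(1+s/x)^\gamma-1]\}\to\rme^{-\gamma s} \; .
\end{align*}
The derivatives in $s$ also converge, so~\eqref{eq:kernel} holds in total variation by Scheff\'e's
lemma, and the overlap property follows. For $x\geq1$, concavity shows that this probability lies
between $\rme^{-s}$ and $\rme^{1-w}$. Thus $H(z)\leq\rme^{-z/\gamma}+\exp(1-\rme^z)$
and~\eqref{eq:dini} holds. All the measures $\Pi(x,\cdot)$ are equivalent to $\pi$, so the chain is
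ergodic in total variation by Doob's theorem. Therefore Theorems~\ref{theo:uniform} and~\ref{theo:tv}
and both corollaries apply, with $n(x)=\lfloor\log\log x/|\log(1-\gamma)|\rfloor$.

\subsection{A counter example}
Without the overlap property, there need be no continuous description of the end of the episode, even
in the weak topology. Fix $M\geq\rme^4$. From $x>M$, let the chain jump to $\rme\sqrt x$ or
$\rme^{-1}\sqrt x$ with equal probabilities. From $x\leq M$, let it jump to $0$ if $x=0$ or $\log x$
is rational, and to $2$ otherwise. Assumption~\ref{hypo:kernel} and~\eqref{eq:dini} hold with
$b(x)=\sqrt x$. Under $\pr_x$, the chain enters $[0,M]$ by time $n(x)$, and $X_{n(x)+1}$ equals $0$ or
$2$ according to whether $\log x$ is rational or not.

For any given $j$, if $M$ is large enough, this absorption occurs before time $n(x)-j$. So the
condition $n(x)-h(x)\to\infty$ cannot be replaced by $n(x)-h(x)\geq j$ in
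Theorem~\ref{theo:uniform}(iii).

\section{Proof of Theorem~\ref{theo:uniform}}
\label{sec:proof1}
In this section $b$ is any function as in Assumption~\ref{hypo:kernel}. We work with
$\xi_t=\log X_t\in[-\infty,\infty)$, with $a(y)=\log b(\rme^y)$ and with its iterates $a_t$. Put
$\zeta_t=\log W_t$ and $S_t=\sum_{i=1}^t\kappa^{t-i}\zeta_i$, so that
$\log Y_t=\kappa^t\log Y_0+S_t$. The first lemma is an almost sure version of the fixed lag result of
\cite{KS}.

\begin{lemma}
  \label{lem:fixed}
  One can construct on one probability space the sequence $\{\zeta_t\}$ and, for every $y$, a version
  $\{\xi^y_t\}$ of the chain started from $\xi_0=y$, with the following property. If $y_n\to\infty$ and
  $z_n\to z\in\Rset$, then almost surely, for all $t\geq0$,
  \begin{align*}
    \xi_t^{y_n+z_n}-a_t(y_n)\to\kappa^tz+S_t \; .
  \end{align*}
  Consequently, if the initial states are random and $\xi_0-y_n$ converges in distribution to a real
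  random variable $V$, then the finite dimensional distributions of $\{\xi_t-a_t(y_n)\}$ converge to
  those of $\{\kappa^tV+S_t\}$, with $V$ independent of $\{\zeta_t\}$.
\end{lemma}
\begin{proof}
  Let $F(x,\cdot)$ and $G^\leftarrow$ be the quantile functions of $\Pi(x,\cdot)$ and $G$, and let
  $\{U_t\}$ be i.i.d.\ uniform on $(0,1)$. Define all the chains by $X_t=F(X_{t-1},U_t)$ and put
  $W_t=G^\leftarrow(U_t)$. By~\eqref{eq:kernel}, $F(x,u)/b(x)\to G^\leftarrow(u)\in(0,\infty)$ at each
  continuity point $u$ of $G^\leftarrow$. Thus, almost surely, for all $t\geq1$,
  \begin{align*}
    \lim_{y\to\infty}\{\log F(\rme^y,U_t)-a(y)\}=\zeta_t \; .
  \end{align*}
  By the uniform convergence theorem \cite[Theorem~1.5.2]{BGT}, $a(y+w)-a(y)\to\kappa w$ locally
  uniformly in $w$. Since $a_t(y_n)\to\infty$ for each $t$, the first claim follows by induction on
  $t$. For the second one, take a Skorokhod representation of the initial states, independent of
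  $\{U_t\}$.
\end{proof}

The next lemma controls an arbitrary number of steps. An error made $j$ steps before time $t$ is
damped geometrically in $j$, so we can afford errors which grow geometrically with $j$. At that time
the chain is high enough for their probability to be bounded by means of $H$.

Assume that $\kappa<1$. Fix $\lambda\in(\kappa,1)$ and $\rho\in(1,1/\lambda)$, and put
$c=2/(1-\lambda\rho)$. Since $a(y)/y\to\kappa$, and by Potter's bounds \cite[Theorem~1.5.6]{BGT},
there exists $y_0\geq1$ such that
\begin{align}
  \label{eq:potter}
  a(y)\leq\lambda y \; , \qquad |a(y)-a(y')|\leq1+\lambda|y-y'| \; , \qquad y,y'\geq y_0 \; .
\end{align}

\begin{lemma}
  \label{lem:tube}
  Let $A\geq y_0$, $t\geq0$ and $y$ be such that $\min_{0\leq s\leq t}a_s(y)\geq2cA$. If
  $|\xi_0-y|\leq A$, then the probability that
  \begin{align}
    \label{eq:tube}
    |\xi_s-a_s(y)|\leq cA\rho^{t-s} \quad\text{and}\quad \xi_s\geq cA\rho^{t-s}
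  \end{align}
  for all $0\leq s\leq t$ is at least $1-\omega(A)$, where
  $\omega(A)=(\log\rho)^{-1}\int_{A/\rho}^\infty H(z)z^{-1}\rmd z$.
\end{lemma}
\begin{proof}
  By~\eqref{eq:potter}, $a_s(y)\geq\lambda^{-(t-s)}a_t(y)\geq2cA\rho^{t-s}$. So the first inequality
  in~\eqref{eq:tube} implies the second one, and both hold for $s=0$. Let $1\leq s\leq t$ and $j=t-s$,
  and suppose that~\eqref{eq:tube} holds at time $s-1$. Then $\xi_{s-1}\geq A\rho^j\geq y_0$. By the
  definition of $H$, the conditional probability given the past that
  $|\xi_s-a(\xi_{s-1})|>A\rho^j$ is at most $H(A\rho^j)$. Outside this event, \eqref{eq:potter} yields
  \begin{align*}
    |\xi_s-a_s(y)|\leq A\rho^j+1+\lambda cA\rho^{j+1}\leq(2+\lambda\rho c)A\rho^j=cA\rho^j \; .
  \end{align*}
  Summing over the first time at which~\eqref{eq:tube} fails, we bound the probability of failure by
  $\sum_{j\geq0}H(A\rho^j)$. Since $H$ is non increasing, this is at most $\omega(A)$.
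\end{proof}

Under~\eqref{eq:dini}, $\omega(A)\to0$ as $A\to\infty$. In the setting of Section~\ref{sec:return},
choosing $A>\log M$ with $\omega(A)\leq\epsilon$ gives~\eqref{eq:staylarge} with $C=cA$ and
$L=\rme^{2cA}$.

\begin{proof}[Proof of Theorem~\ref{theo:uniform}]
  (i) For bounded $h$, both properties follow from Lemma~\ref{lem:fixed}. Assume
  now~\eqref{eq:tight}. Let $x_n\to\infty$ and $t_n\leq h(x_n)$. It suffices to show that the
  difference in~\eqref{eq:approx} at $(x_n,t_n)$ tends to zero along a subsequence. If $t_n$ has a
  constant subsequence, this is again Lemma~\ref{lem:fixed}. So we assume that $t_n\to\infty$.

  By~\eqref{eq:tight} and a diagonal argument, we may assume that for each $m\geq0$,
  $\log\tilde X_{t_n-m}$ converges in distribution under $\pr^{(x_n)}$ to a real random variable $V_m$.
  Because~\eqref{eq:tight} is uniform in the lag, the family $\{V_m,m\geq0\}$ is tight. As $h$ is a
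  horizon, $b_{t_n-m}(x_n)\to\infty$. The Markov property at time $t_n-m$ and Lemma~\ref{lem:fixed}
  give
  \begin{align}
    \label{eq:allm}
    (\log\tilde X_{t_n+j})_{0\leq j\leq\ell}\Rightarrow(\kappa^{m+j}V_m+S_{m+j})_{0\leq j\leq\ell} \; ,
  \end{align}
  with $V_m$ independent of $\{\zeta_t\}$. The distribution of the right hand side, say $\Gamma$,
  therefore does not depend on $m$. In particular, $\kappa^mV_m+S_m$ is distributed as $V_0$.

  We claim that this forces $\kappa<1$. Let $\varphi$ be the characteristic function of $\zeta_1$.
  Since $G$ is not a point mass, there exists $u_0>0$ such that $|\varphi(u)|<1$ for $0<u\leq u_0$.
  For all $m$ and $u$,
  \begin{align*}
    |\esp[\rme^{\mathrm{i}uV_0}]|\leq\prod_{j=0}^{m-1}|\varphi(\kappa^ju)| \; .
  \end{align*}
  If $\kappa=1$, the left hand side vanishes on $(0,u_0]$. If $\kappa>1$, it is at most
  $|\varphi(u_0)|$ at all the points $\kappa^{-j}u_0$. Both cases contradict its continuity at zero.

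  Thus $\kappa<1$, and $\kappa^mV_m\to0$ in probability as $m\to\infty$. By Slutsky's lemma,
  $(S_m,\dots,S_{m+\ell})\Rightarrow\Gamma$, and hence also
  $(\log Y_m,\dots,\log Y_{m+\ell})\Rightarrow\Gamma$. In view of~\eqref{eq:allm}, the two expectations
  in~\eqref{eq:approx} have the same limit along $(x_n,t_n)$. This proves (i).

  (ii) Assume~\eqref{eq:tight}. We can now choose $t_n\to\infty$ in the previous argument, which shows
  that $\kappa<1$ and that $S_m$ converges in distribution. Since $S_m$ is distributed as
  $\sum_{j<m}\kappa^j\zeta_{j+1}$, this series of independent terms converges almost surely, by
  L\'evy's equivalence theorem. If $\kappa>0$, the Borel--Cantelli lemma yields
  $\sum_j\pr(|\zeta_1|>\kappa^{-j})<\infty$, that is $\esp[\log^+|\zeta_1|]<\infty$. Conversely,
  \eqref{eq:logmoment} implies that $\sum_j\kappa^j|\zeta_{j+1}|<\infty$ almost surely, so that the
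  family $\{\log Y_t,t\geq0\}$ is tight. Applying~\eqref{eq:approx} to a continuous function with
  values in $[0,1]$, equal to one on $[\rme^{1-C},\rme^{C-1}]$ and to zero outside
  $[\rme^{-C},\rme^C]$, we obtain~\eqref{eq:tight}.

  (iii) Fix $A\geq y_0$. For large $x$, Lemma~\ref{lem:tube} applies with $y=\log x$ and every
  $t\leq h(x)$. Hence
  \begin{align*}
    \limsup_{x\to\infty}\max_{0\leq t\leq h(x)}\prx(|\log\tilde X_t|>cA)\leq\pr(|\log Y_0|\geq A)+\omega(A) \; .
  \end{align*}
  Letting $A\to\infty$ proves~\eqref{eq:tight}, and~\eqref{eq:approx} follows from (i).
\end{proof}

\section{Proof of Theorem~\ref{theo:tv}}
\label{sec:proof2}
We first show that two chains started at comparable high levels merge in total variation. The
statement is of the type of the zero-two laws \cite{derriennic}. The idea of bringing two paths close
with common innovations before trying to couple them exactly is the one-shot coupling of \cite{RR}.

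\begin{lemma}
  \label{lem:merge}
  Let Assumption~\ref{hypo:kernel} hold with $\kappa<1$ and assume~\eqref{eq:overlap}. For all
  $\epsilon,C>0$, there exist $m$ and $L$ with the following property. If $x\geq L$ and if the
  probability measures $\nu$ and $\nu'$ both give mass at least $1-\epsilon$ to $I(x,C)$, then
  $\|\nu\Pi^n-\nu'\Pi^n\|\leq3\epsilon$ for all $n\geq m$.
\end{lemma}
\begin{proof}
  Define
  \begin{align*}
    d_m(y,y')=\|\Pi^m(\rme^y,\cdot)-\Pi^m(\rme^{y'},\cdot)\| \; , \qquad
    \Delta_m(C)=\limsup_{y\to\infty}\sup_{|z|\leq C}d_m(y,y+z) \; .
  \end{align*}
  These quantities are non increasing in $m$. Put $\Delta(C)=\lim_m\Delta_m(C)$ and
  $\Delta^*=\sup_C\Delta(C)\leq1$. For any coupling $(\eta,\eta')$ of the distributions of $\xi_k^y$ and
  $\xi_k^{y'}$, the Markov property gives
  \begin{align}
    \label{eq:coupling}
    d_{k+m}(y,y')\leq\esp[d_m(\eta,\eta')] \; .
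  \end{align}
  We use this bound twice to prove that $\Delta^*=0$.

  Given $C$, choose $k$ such that $\kappa^kC<\delta$. Choose $y_n\to\infty$ and $z_n\to z$ with
  $|z_n|\leq C$ such that $d_{k+m}(y_n,y_n+z_n)\to\Delta_{k+m}(C)$. In the coupling of
  Lemma~\ref{lem:fixed}, $\xi_k^{y_n}\to\infty$ and $\xi_k^{y_n+z_n}-\xi_k^{y_n}\to\kappa^kz$ almost
  surely. By~\eqref{eq:coupling} and Fatou's lemma, $\Delta_{k+m}(C)\leq\Delta_m(\delta)$. Therefore
  $\Delta^*\leq\Delta(\delta)$.

  Next, let $|z|\leq\delta$ and let $(\eta,\eta')$ be a maximal coupling of the distributions of
  $\xi_r^y$ and $\xi_r^{y+z}$, so that $\pr(\eta\neq\eta')=d_r(y,y+z)$. Fix $\epsilon'>0$. By
  Lemma~\ref{lem:fixed}, there exists $B$ such that, for all large $y$ and all $|z|\leq\delta$, both
  $\eta$ and $\eta'$ are within distance $B$ of $a_r(y)$ with probability at least $1-\epsilon'$. Since
  $d_m$ vanishes on the diagonal, \eqref{eq:coupling} yields
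  \begin{align*}
    d_{r+m}(y,y+z)\leq\epsilon'+d_r(y,y+z)\sup\{d_m(w,w') : w\geq a_r(y)-B,\ |w-w'|\leq2B\} \; .
  \end{align*}
  Thus $\Delta_{r+m}(\delta)\leq\epsilon'+\Delta_r(\delta)\Delta_m(2B)$. Letting $m\to\infty$ and then
  $\epsilon'\to0$, we obtain $\Delta^*\leq\Delta(\delta)\leq\Delta_r(\delta)\Delta^*$. As
  $\Delta_r(\delta)<1$ by~\eqref{eq:overlap}, we conclude that $\Delta^*=0$.

  Finally, choose $m$ such that $\Delta_m(2C)<\epsilon$. For large $x$, we have
  $\|\Pi^m(u,\cdot)-\Pi^m(u',\cdot)\|\leq\epsilon$ for all $u,u'\in I(x,C)$. Integrating with respect
  to $\nu\otimes\nu'$ gives the result for $n=m$, hence for all $n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:tv}]
  \emph{Sufficiency.} Assume orbit tightness and the overlap property. As in \cite{JLL}, we obtain the
  limit by starting the chain further and further up an orbit. Fix $\epsilon>0$. Take $C$ from the
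  definition of orbit tightness, then $m$ from Lemma~\ref{lem:merge}, and $L$ large enough for both.
  Let $v>1$ and $x_n=b_{-n}(v)$, so that $x_n\to\infty$. If $n'\geq n\geq m$ and $x_n\geq L$, then
  $\Pi^{n'-n}(x_{n'},\cdot)$ and the Dirac mass at $x_n$ both give mass at least $1-\epsilon$ to
  $I(x_n,C)$. By Lemma~\ref{lem:merge},
  \begin{align*}
    \|\Pi^{n'}(x_{n'},\cdot)-\Pi^n(x_n,\cdot)\|\leq3\epsilon \; .
  \end{align*}
  The sequence $\Pi^n(x_n,\cdot)$ is thus Cauchy in total variation, and~\eqref{eq:def-mu} defines a
  probability measure $\mu_v$. Since $x_n=b_{-n-1}(b(v))$, we have
  $\mu_v\Pi=\lim_n\Pi^{n+1}(x_n,\cdot)=\mu_{b(v)}$, which is (a). If $v\geq L$, then
  $\Pi^n(x_n,I(v,C))\geq1-\epsilon$ for all $n$, whence (b). By (a), $\mu_{b_m(x)}=\mu_x\Pi^m$. So (c)
  follows from (b) and Lemma~\ref{lem:merge}, applied to $\mu_x$ and the Dirac mass at $x'$, with $C$
  enlarged if necessary.

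  \emph{Necessity.} Assume (a), (b) and (c). The overlap property follows from (c) and the triangle
  inequality. Fix $\epsilon>0$. By (c) and (a), there exists $m$ such that
  $\|\Pi^t(x,\cdot)-\mu_{b_t(x)}\|\leq\epsilon/2$ for all large $x$ and all $t\geq m$. By (b), and since
  $x\geq b_t(x)$, there exist $C$ and $L$ such that $\Pi^t(x,I(b_t(x),C))\geq1-\epsilon$ whenever
  $t\geq m$ and $b_t(x)\geq L$. By Lemma~\ref{lem:fixed}, we can enlarge $C$ and $L$ to cover the
  finitely many lags $t<m$. So $\Pi$ is orbit tight.

  \emph{Uniqueness and continuity.} Let $\{\mu'_v\}$ be any family satisfying (a) and (b). Fix $v>1$
  and $\epsilon>0$. By (b), there exists $C$ such that $\mu_w$ and $\mu'_w$ give mass at least
  $1-\epsilon$ to $I(w,C)$ for all large $w$. Fix $n$ large. If $v'$ is close enough to $v$, then
  $b_{-n}(v')\in I(b_{-n}(v),1)$, and Lemma~\ref{lem:merge} with the constant $C+1$ yields
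  \begin{align*}
    \|\mu_v-\mu'_{v'}\|=\|\mu_{b_{-n}(v)}\Pi^n-\mu'_{b_{-n}(v')}\Pi^n\|\leq3\epsilon \; .
  \end{align*}
  The choice $v'=v$ proves uniqueness, and the choice $\mu'=\mu$ proves continuity.

  \emph{Limit as $v\to\infty$.} Let $v_j\to\infty$. By~\eqref{eq:def-mu}, we can choose $n_j\geq j$ such
  that $u_j=b_{-n_j}(v_j)$ increases strictly to infinity and
  $\|\Pi^{n_j}(u_j,\cdot)-\mu_{v_j}\|\leq1/j$. The function equal to $n_j$ at $u_j$ and to zero
  elsewhere is a horizon, and orbit tightness gives~\eqref{eq:tight} for $\prx=\pr_x$. By
  Theorem~\ref{theo:uniform}(ii), $X_{n_j}/v_j\Rightarrow Y_\infty$ under $\pr_{u_j}$. Hence
  $\mu_{v_j}(v_j\,\cdot)$ has the same limit.

  \emph{Singularity.} Under $\qr_v$, (b) shows that $\xi_{-n}-a_{-n}(\log v)$ is bounded in probability
  as $n\to\infty$. By~\eqref{eq:lipschitz},
  $|a_n(\xi_{-n})-\log v|\leq\lambda^n|\xi_{-n}-a_{-n}(\log v)|$, so $a_n(\xi_{-n})\to\log v$ in
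  probability. Given $v\neq v'$, there is a subsequence along which $a_n(\xi_{-n})$ converges almost
  surely to $\log v$ under $\qr_v$ and to $\log v'$ under $\qr_{v'}$. These two distributions are thus
  singular.

  \emph{Proof of~\eqref{eq:path}.} Both processes are Markov chains with kernel $\Pi$, so the distance
  in~\eqref{eq:path} equals $\|\nu_x\Pi^m-\mu_x\Pi^m\|$, where $\nu_x$ is the distribution of $X_0$
  under $\prx$. By Assumption~\ref{hypo:initial} and (b), for each $\epsilon>0$ there exists $C$ such
  that $\nu_x$ and $\mu_x$ give mass at least $1-\epsilon$ to $I(x,C)$ for all large $x$.
  Lemma~\ref{lem:merge} concludes the proof.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}
For $0<\kappa<1$ and under~\eqref{eq:dini} and~\eqref{eq:overlap}, Theorems~\ref{theo:uniform}
and~\ref{theo:tv} describe the chain after an extreme event at every lag. The tail chain applies when
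$n(x)-t\to\infty$, the chain $\qr_x$ applies when $t\to\infty$, and on the common range both reduce to
the stationary exponential AR(1) process. Some questions remain open.

\paragraph{An explicit criterion for tightness.}
Condition~\eqref{eq:dini} is optimal among upper bounds on $H$, and it is necessary for the model of
Section~\ref{sec:switching}. We do not claim that it is necessary for every kernel, since the supremum
which defines $H$ may be driven by states which the chain seldom visits. We do not know a one step
condition which is equivalent to orbit tightness in full generality.

\paragraph{An atom at zero.}
We have kept the hypothesis $G(\{0\})=0$ of \cite{KS}. Without it, the chain leaves the scale $b_t(x)$
after a geometric number of steps, and~\eqref{eq:kernel} does not say where it goes. A description at
large lags would require several scaling functions, as for the hidden tail chains of \cite{PSTB}.

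\paragraph{Higher order chains.}
Our proofs use the contraction of the limiting recursion on the logarithmic scale. It would be
interesting to extend them to the higher order chains of \cite{PCT}, with a spectral radius in place
of $\kappa$.

\end{document}
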